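# Bright solitons of the Fokas–Lenells equation with multiple and embedded eigenvalues: regularity and soliton resolution

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend the bright $N$-soliton solution of the Fokas–Lenells equation, together with its collision theory, to eigenvalues of arbitrary multiplicity, including eigenvalues embedded in the continuous spectrum. The solutions are ratios of Hankel determinants. All of them are regular, and they account for every nonzero limit of the classical $N$-soliton solutions whose eigenvalues stay away from $0$ and $\infty$. Without any genericity assumption, we prove that each solution resolves, in every Sobolev norm, into explicit solitons and bound states. A multiple ordinary eigenvalue splits on the scale $\ln|t|$ and a multiple embedded eigenvalue on the scale $|t|^{1/2}$. Positions and phases are determined up to $o(1)$. The proof also settles a conjecture of Zhao, He, Feng and Pelinovsky on the rational solutions of the massive Thirring model.

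## 1. Introduction

The subject of this paper is the Fokas–Lenells (FL) equation [1, 2]
$$u_{xt}=u-2{\rm i}|u|^2u_x \tag{1.1}$$
for a complex function $u(x,t)$ vanishing as $|x|\to\infty$. Its bright $N$-soliton solution was found by Lenells [3] through dressing. Matsuno [4] gave a direct proof of the formula
$$u=\frac{1}{|D|}\begin{vmatrix}D&{\bf z}_t^T\\ {\bf 1}&0\end{vmatrix},\qquad D=\left(\frac{z_jz_k^*-{\rm i}p_k^*}{p_j+p_k^*}\right),\qquad z_j={\rm e}^{p_jx+t/p_j+\zeta_{j0}}, \tag{1.2}$$
where ${\bf z}_t=(z_j/p_j)$ and ${\bf 1}=(1,\dots,1)$. He also computed the phase shifts for solitons of distinct velocities. In (1.2) the eigenvalues $p_j$ are distinct and ${\rm Re}\,p_j>0$. This excludes multiple-pole solutions. It also excludes algebraic solitons, whose eigenvalues lie on the positive imaginary axis, inside the continuous spectrum.

Formulas for the excluded cases have since been obtained. Liu, Wang and Zhang [5] constructed double Wronskians for both kinds of degeneration and for their mixtures, and analysed examples of low order. Multiple-pole formulas also appear in [6, 7], and in [8] for the derivative nonlinear Schrödinger (DNLS) equation.

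Less is known about the dynamics at arbitrary order. The long-time analysis of Cheng and Fan [9] concerns simple eigenvalues off the continuous spectrum. For the cubic NLS equation, the logarithmic splitting of multiple poles was described by Olmedilla [10] and proved in general by Schiebold [11]. For embedded eigenvalues the closest results concern the massive Thirring model, to which (1.1) is related by a gauge transformation [5]. Han, He and Pelinovsky [12] found the double algebraic soliton. Zhao, He, Feng and Pelinovsky [13] then treated one embedded eigenvalue of any multiplicity $N$ and proved that the solution is bounded. Their description of its scattering on the scale $|t|^{1/2}$ assumes that a certain polynomial of degree $N^2$ has exactly $N$ real roots. They checked this numerically for $N\le6$ and left it as a conjecture.

Our aim is to treat any finite set of eigenvalues of both kinds, with arbitrary multiplicities and possibly equal velocities. The main result, theorem 4.1, gives the full asymptotic resolution of every such solution. We also prove that the solutions are regular (theorem 3.1), that they exhaust the degenerations of (1.2) (theorem 3.2), and that the conjecture of [13] holds for all $N$ (proposition 4.1 and section 4.7). We claim no novelty for the existence of determinant formulas as such. The characterization of solitons by interpolation conditions on polynomials is also classical [14, 15]. What we add to it is an asymptotic method: the polynomials obey a uniform bound, and this allows each eigenvalue to be analysed separately.

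Section 2 reduces (1.1) to an interpolation problem. Section 3 solves that problem by determinants and identifies the resulting family. Section 4 contains the asymptotic analysis and the phase shifts, and section 5 some closing comments.

## 2. Exact method of solution

In this section we formulate a linear problem for two polynomials in a spectral variable $p$, and show that its solution yields a solution of (1.1).

### 2.1. The interpolation problem

Write $F^\#(p)=F(-p^*)^*$, so that $F^\#=F^*$ on the imaginary axis. *Data of order* $N$ consist of the following.

* Distinct eigenvalues $p_j=a_j+{\rm i}b_j$ $(j=1,\dots,r)$. Each is either *ordinary* ($a_j>0$) or *embedded* ($a_j=0$, $b_j>0$).
* Multiplicities $m_j\ge1$ with $\sum_jm_j=N$.
* A function $W_0$, holomorphic near the zeros of
$$\Pi(p)=\prod_{j=1}^r\left(1-\frac p{p_j}\right)^{m_j}\left(1+\frac p{p_j^*}\right)^{m_j}, \tag{2.1}$$
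such that $W_0W_0^\#={\rm i}/p$.

We set
$$W(p)=W_0(p)\,{\rm e}^{px+t/p},\qquad\text{so that}\qquad WW^\#={\rm i}/p. \tag{2.2}$$
The notation $F\equiv G$ means that $(F-G)/\Pi$ is holomorphic at the zeros of $\Pi$.

Only the class of $W_0$ modulo $\Pi$ will matter. At an ordinary $p_j$ it is given by $m_j$ complex Taylor coefficients, the first of which is nonzero. At an embedded $p_j$ we have $W_0({\rm i}\omega)=\omega^{-1/2}{\rm e}^{{\rm i}\vartheta(\omega)}$, and the class is given by $2m_j$ real Taylor coefficients of $\vartheta$.

**Proposition 2.1.** *For every real $(x,t)$ there is a unique pair of polynomials $A=\sum_{k=0}^NA_kp^k$ and $B=\sum_{k=0}^{N-1}B_kp^k$ such that*
$$AW\equiv B,\qquad A(0)=1. \tag{2.3}$$
*It depends analytically on the Taylor coefficients of $W$ and satisfies*
$$AA^\#+{\rm i}pBB^\#=\Pi. \tag{2.4}$$
*The coefficients of $A$ and $B$ are bounded in terms of $N$ and $\min_j|p_j|$ alone, and $|A_N|=\prod_j|p_j|^{-m_j}$.*

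**Proof.** Let $\mathcal M$ be the set of pairs $(F,G)$, holomorphic near the zeros of $\Pi$, with $FW\equiv G$. Applying $\#$ and using (2.2), we find
$$(F,G)\in\mathcal M\quad\Longrightarrow\quad(pG^\#,{\rm i}F^\#)\in\mathcal M. \tag{2.5}$$
Elimination of $W$ between these two pairs gives $FF^\#+{\rm i}pGG^\#\equiv0$. If $F$ and $G$ are polynomials of degrees at most $N$ and $N-1$, this expression has degree at most $2N$, so it equals $|F(0)|^2\Pi$. At $p=-{\rm i}\kappa$ with $\kappa>0$ the identity reads
$$|F(-{\rm i}\kappa)|^2+\kappa|G(-{\rm i}\kappa)|^2=|F(0)|^2\,\Pi(-{\rm i}\kappa). \tag{2.6}$$
Hence, for polynomials,
$$(F,G)\in\mathcal M,\quad\deg F\le N,\quad\deg G\le N-1,\quad F(0)=0\quad\Longrightarrow\quad F=G=0. \tag{2.7}$$

Now (2.3) is a system of $2N$ linear equations in $2N$ unknowns, and it is nonsingular by (2.7). This proves existence, uniqueness, analyticity and (2.4). Equation (2.6) bounds $A$ and $B$ on the segment $1\le\kappa\le2$, and therefore bounds their coefficients. The leading coefficient of (2.4) gives $|A_N|$. $\square$

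### 2.2. Differentiation rules

**Proposition 2.2.** *Put $u=B(0)$ and $q=-\lim_{p\to\infty}pB/A^\#=(-1)^{N-1}B_{N-1}/A_N^*$. Then*
$$A_x=-{\rm i}qpB^\#,\qquad B_x=pB+qA^\#, \tag{2.8}$$
$$A_t={\rm i}uB^\#-{\rm i}|u|^2A,\qquad B_t=\frac{B-uA^\#}{p}-{\rm i}|u|^2B. \tag{2.9}$$
*Moreover $q=u_x$, and $u$ solves (1.1).*

**Proof.** Differentiation of (2.3) shows that $(A_x,B_x-pB)$ and $(A_t,B_t-B/p)$ belong to $\mathcal M$. By (2.5), so do
$$(A_x,B_x-pB)+{\rm i}q\,(pB^\#,{\rm i}A^\#)$$
and
$$(A_t,B_t-B/p)-\frac{{\rm i}u}{p}(pB^\#,{\rm i}A^\#)+{\rm i}|u|^2(A,B).$$
In the first pair, the term $p^N$ of the second component cancels by the definition of $q$. In the second pair, the pole at $p=0$ cancels by the definition of $u$. Both pairs satisfy the hypotheses of (2.7), which proves (2.8) and (2.9).

Setting $p=0$ in (2.8) gives $u_x=q$. The leading coefficients of (2.9) are
$$A_{N,t}=-{\rm i}|u|^2A_N,\qquad B_{N-1,t}=(-1)^{N-1}uA_N^*-{\rm i}|u|^2B_{N-1}.$$
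Together they give $q_t=u-2{\rm i}|u|^2q$, which is (1.1). $\square$

### 2.3. Remark

Equations (2.8) and (2.9) are ordinary differential equations for the coefficients. They do not contain the eigenvalues, and they are smooth where $A_N\ne0$. Every term on their right-hand sides contains a coefficient of $B$ or its conjugate. If $\|B\|=\max_k|B_k|$, proposition 2.1 therefore gives
$$|\partial_x^nu|\le C_n\|B\|,\qquad\|B_t\|\le C\|B\|, \tag{2.10}$$
with constants independent of $x$, $t$ and $W_0$.

## 3. The general bright $N$-soliton solution and its proof

We now solve (2.3) by determinants, recover (1.2) as a special case, and determine the limits of (1.2).

### 3.1. The general bright $N$-soliton solution

**Theorem 3.1.** *For any data of order $N$, let*
$$h_n=\frac1{2\pi{\rm i}}\oint\frac{p^nW_0(p)\,{\rm e}^{px+t/p}}{\Pi(p)}\,dp,\qquad f=|h_{j+k-1}|_{1\le j,k\le N},\qquad g=-|h_{j+k-1}|_{0\le j,k\le N}, \tag{3.1}$$
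*where the contour consists of small positively oriented circles around the zeros of $\Pi$. Then $f$ has no real zeros $(x,t)$, and $u=g/f$ is the solution of (1.1) given by proposition 2.2. This solution and each of its derivatives are bounded, uniformly in $x$, $t$ and $W_0$.*

We call $u$ a *solution of order* $N$.

**Proof.** Suppose that $f=0$ at some point. A null vector of its matrix defines a polynomial $F\ne0$ with $\deg F\le N$, $F(0)=0$ and
$$\oint \frac{p^{j-1}FW}{\Pi}\,dp=0,\qquad j=1,\dots,N.$$
Let $G\equiv FW$ be the interpolating polynomial of degree less than $2N$. Expansion of $G/\Pi$ at infinity shows that $\deg G\le N-1$. This contradicts (2.7).

For $0\le j\le N$, the function $p^{j-1}B/\Pi$ is $O(p^{-2})$ at infinity. Its only possible pole outside the contour is $p=0$. Thus
$$\sum_{k=0}^Nh_{j+k-1}A_k=\frac1{2\pi{\rm i}}\oint\frac{p^{j-1}B}{\Pi}\,dp=-u\,\delta_{j0}.$$
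Since $A_0=1$, Cramer's rule gives $g=uf$. The bounds follow from propositions 2.1 and 2.2. $\square$

### 3.2. The case of simple ordinary eigenvalues

**Proposition 3.1.** *If all eigenvalues are simple and ordinary and $W(p_j)=-{\rm i}z_j/p_j$, then $g/f$ coincides with (1.2).*

**Proof.** By (2.2), $W(-p_k^*)=-1/z_k^*$. Let $\Lambda=\prod_k(1+p/p_k^*)$. Given a vector $v$ and a number $\kappa$ with $Dv=\kappa\,{\bf z}_t^T$, put
$$F=\Lambda\left(\kappa-p\sum_k\frac{z_k^*v_k}{p+p_k^*}\right),\qquad G=-\Lambda\sum_k\frac{p_k^*v_k}{p+p_k^*}.$$
Then $FW-G$ vanishes at each $-p_k^*$. At $p_j$ it equals ${\rm i}\Lambda(p_j)\{(Dv)_j-\kappa z_j/p_j\}=0$.

For $\kappa=0$, (2.7) forces $v=0$, so $D$ is invertible. For $\kappa=1$ we get $(F,G)=(A,B)$. Hence $u=-\sum_kv_k=-{\bf 1}D^{-1}{\bf z}_t^T$, which is (1.2). $\square$

### 3.3. Completeness of the family

**Theorem 3.2.** *(i) Every solution of order $N$ is a locally uniform limit, with all derivatives, of solutions (1.2) whose eigenvalues lie in a fixed annulus $\delta\le|p|\le1/\delta$.*

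*(ii) Every sequence of solutions of order $N$ with eigenvalues in such an annulus has a subsequence that converges locally uniformly, either to zero or to a solution of order at most $N$.*

**Proof.** (i) Keep $W_0$, and replace each $p_j$ by $m_j$ distinct nearby points of the right half-plane. The integrals $h_n$ and their derivatives depend continuously on $\Pi$, and $f\ne0$. The claim follows from proposition 3.1.

(ii) By proposition 2.1, the polynomials at $(x,t)=(0,0)$ converge along a subsequence to some $A,B,\Pi$ that satisfy (2.4), with $A_N\ne0$. All trajectories of (2.8) and (2.9) involved stay in one compact subset of $\{A_N\neq0\}$. By continuous dependence on initial values, it suffices to identify the trajectory that starts from $(A,B)$. If $B=0$, it is stationary and $u=0$.

Otherwise let $\alpha$ be the greatest common divisor of $A$ and $B^\#$, with $\alpha(0)=1$. Write $A=\alpha\tilde A$, $B=\alpha^\#\tilde B$ and $n=\deg\tilde A$. Then $\deg\tilde B\le n-1$ and
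$$\tilde\Pi:=\frac{\Pi}{\alpha\alpha^\#}=\tilde A\tilde A^\#+{\rm i}p\tilde B\tilde B^\#.$$
We have $\tilde\Pi^\#=\tilde\Pi$. The imaginary zeros of $\tilde\Pi$ have even order, because this is true of $\Pi$ and of $\alpha\alpha^\#$. None lies on the negative imaginary axis, since it would be a common zero of $\tilde A$ and $\tilde B^\#$. Hence $\tilde\Pi$ has the form (2.1), with order $n$.

Choose polynomials $R_1,R_2$ with $R_1\tilde A+R_2\,p\tilde B^\#=1$, and set $W_0=R_1\tilde B+{\rm i}R_2\tilde A^\#$. Modulo $\tilde\Pi$,
$$\tilde AW_0\equiv\tilde B,\qquad p\tilde B^\#W_0\equiv{\rm i}\tilde A^\#.$$
These relations and their images under $\#$ show that both $\tilde A$ and $\tilde B^\#$ annihilate $pW_0W_0^\#-{\rm i}$ modulo $\tilde\Pi$. Therefore $pW_0W_0^\#\equiv{\rm i}$. Multiplying $W_0$ by $\{{\rm i}/(pW_0W_0^\#)\}^{1/2}\equiv1$ turns this congruence into an equality.

We have obtained data of order $n$ whose polynomials at $(0,0)$ are $\tilde A,\tilde B$. The map $(\tilde A,\tilde B)\mapsto(\alpha\tilde A,\alpha^\#\tilde B)$ preserves $u$, $q$, (2.8) and (2.9). The limit is therefore the solution with these data. $\square$

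## 4. Properties of the general bright $N$-soliton solution

This section describes the solutions for large $|t|$. We write $c_j=1/|p_j|^2$. The sign $\sigma={\rm sgn}\,t$ is fixed, and limits are taken as $\sigma t\to\infty$.

### 4.1. The 1-soliton solutions

Let $N=1$ and $w=W(p_1)$. For an ordinary eigenvalue, (2.3) gives the exponential soliton
$$u=\frac{2a_1w}{p_1^*(1+{\rm i}p_1|w|^2)},\qquad\text{centred where }|p_1||w|^2=1. \tag{4.1}$$
For an embedded eigenvalue it gives $u=w/\{1+p_1W'(p_1)/w\}$. By (2.2), ${\rm Im}\{W'(p_1)/w\}=1/(2b_1)$. We obtain the algebraic soliton
$$u=\frac{2w}{1+2{\rm i}b_1\theta},\qquad\theta={\rm Re}\,\frac{W'(p_1)}{W(p_1)},\qquad\text{centred where }\theta=0. \tag{4.2}$$
Both solitons have velocity $-c_1$.

### 4.2. The polynomial that governs an embedded eigenvalue

**Lemma 4.1.** *Let $Q(\eta)$ be a polynomial of degree $n\ge1$. Let $U,V$ be polynomials of degree less than $M$, not both zero, with $U{\rm e}^Q-V=O(\eta^M)$. Then neither is zero, and $\deg U+\deg V\ge M-n$.*

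**Proof.** The first claim holds because ${\rm e}^{Q(0)}\ne0$. With $R=U{\rm e}^Q-V$,
$$UR'-(U'+Q'U)R=U'V-UV'+Q'UV.$$
The left-hand side is $O(\eta^{M-1})$. The right-hand side is a polynomial of exact degree $\deg U+\deg V+n-1$. $\square$

Define
$$E(\eta)={\rm e}^{{\rm i}\xi\eta-{\rm i}\eta^2}=\sum_{n\ge0}s_n(\xi)\eta^n,\qquad Y_m(\xi)=|s_{m+j-k}(\xi)|_{0\le j,k<m}. \tag{4.3}$$
Up to a complex rescaling, $Y_m$ is the generalized Hermite polynomial $H_{m,m}$ of [16], which has degree $m^2$. It vanishes precisely when there is a nonzero pair of polynomials with
$$UE-V=O(\eta^{2m}),\qquad\deg U,\ \deg V\le m-1. \tag{4.4}$$

**Proposition 4.1.** *The polynomial $Y_m$ has exactly $m$ real zeros $\xi_0<\dots<\xi_{m-1}$, and they are simple. At $\xi=\xi_\nu$ the pair (4.4) is unique up to a factor, and both degrees equal $m-1$. The ratio of leading coefficients $\rho_\nu=V_{m-1}/U_{m-1}$ has modulus one.*

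**Proof.** By lemma 4.1, a nonzero pair (4.4) has $\deg U=\deg V=m-1$. The pairs therefore form a space of dimension at most one. So does the kernel of the matrix in (4.3).

For real $\xi$ we have $1/E(\zeta)=\sum s_n^*\zeta^n$. Define $K=(K_{jk})_{0\le j,k<m}$ by
$$\frac{E(\eta)/E(\zeta)-1}{{\rm i}(\eta-\zeta)}=\sum_{j,k\ge0}K_{jk}\eta^j\zeta^k.$$
This matrix is Hermitian, and $dK/d\xi=(s_js_k^*)$ is positive semidefinite. Since
$$\frac{E(\eta)-E(\zeta)}{\eta-\zeta}=\sum_{j,k\ge0}s_{j+k+1}\eta^j\zeta^k,$$
we have ${\rm i}K=(s_{j+k+1})Z$, where $Z=(s^*_{k-j})$ is unit upper triangular. The matrix $(s_{j+k+1})$ is that of (4.3) with its columns reversed. Hence $\det K$ is a nonzero constant multiple of $Y_m$, and $\dim\ker K\le1$.

Replace $(\eta,\zeta)$ by $(\eta/\xi,\zeta/\xi)$ and let $|\xi|\to\infty$. Then $\xi^{-j-k-1}K_{jk}$ tends to the coefficient of $\eta^j\zeta^k$ in $\int_0^1{\rm e}^{{\rm i}\tau(\eta-\zeta)}d\tau$. These coefficients form the Gram matrix of the functions $({\rm i}\tau)^j/j!$ on $[0,1]$. Thus $K$ is negative definite for large negative $\xi$ and positive definite for large positive $\xi$.

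Each of the $m$ ordered eigenvalues of $K$ is continuous and nondecreasing in $\xi$, and it changes sign. It cannot vanish on an interval, because $\det K$ is a nonzero polynomial. Hence it vanishes exactly once. The $m$ zeros are distinct because $\dim\ker K\le1$.

Let $v$ be a unit null vector of $K(\xi_\nu)$. Then $Zv=(U_{m-1},\dots,U_0)^T$ for a nonzero pair (4.4). The derivative of the vanishing eigenvalue is $|\sum_ks_k^*v_k|^2=|U_{m-1}|^2>0$, so the zero is simple.

Finally, conjugation of the coefficients in (4.4) shows that $(\bar V,\bar U)$ is also such a pair. It is proportional to $(U,V)$, and this gives $|\rho_\nu|=1$. $\square$

Put $E_\sigma={\rm e}^{{\rm i}\xi\eta-{\rm i}\sigma\eta^2}$. Since $E_{-1}(\eta)=1/E(-\eta)$, the pairs for $E_{-1}$ are $(V(-\eta),U(-\eta))$. The exceptional values $\xi_\nu$ are thus the same for both signs, and the ratio of leading coefficients is $\rho_\nu^\sigma$.

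### 4.3. Resolution of the $N$-soliton solution

To each $p_j$ we attach $m_j$ *trajectories*, indexed by $\nu=0,\dots,m_j-1$:
$$X_{j\nu}(t)=-c_jt+\frac{2\nu+1-m_j}{a_j}\ln|t|\qquad(p_j\text{ ordinary}), \tag{4.5a}$$
$$X_{j\nu}(t)=-c_jt+\xi_\nu\left(\frac{|t|}{b_j^3}\right)^{1/2}-\frac{\sigma\xi_\nu^2}{4b_j}\qquad(p_j\text{ embedded}). \tag{4.5b}$$
Here $\xi_\nu$, and $\rho_\nu$ below, refer to $m=m_j$. Any two trajectories either coincide identically or move infinitely far apart. They can coincide only if they belong to different eigenvalues of equal modulus.

Let $X$ be one of these functions, and let $J$ be the set of $j$ such that $X=X_{j\nu}$ for some $\nu$. For large $|t|$, let $n_k^-$ and $n_k^+$ count the trajectories of $p_k$ strictly to the left and strictly to the right of $X$. Put
$$\phi_k(p)=\frac{1-p/p_k}{1+p/p_k^*},\qquad\Phi_j=\prod_{k\ne j}\phi_k^{\,n_k^--n_k^+}. \tag{4.6}$$
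Note that $\phi_k\phi_k^\#=1$, and that $\phi_k=1$ if $p_k$ is embedded.

For $j\in J$, with $X=X_{j\nu}$ and $\mu=m_j-1-\nu$, define
$$W_X(p)=(-1)^\nu\frac{\nu!}{\mu!}\left(\frac{4a_j^2c_jt}{p_j^*}\right)^{\mu-\nu}\Phi_j(p)\,W(p) \tag{4.7a}$$
near an ordinary $p_j$, and
$$W_X(p)=\rho_\nu^\sigma\,\Phi_j(p)\,W_0(p)\exp\left\{p_jx+\frac t{p_j}+(p-p_j)(x-X)\right\} \tag{4.7b}$$
near an embedded $p_j$. The relation $W_XW_X^\#={\rm i}/p$ holds in the second case. In the first case it defines $W_X$ near $-p_j^*$.

Let $u_X(x,t)$ be the value $B(0)$ for problem (2.3) with the *simple* eigenvalues $p_j$, $j\in J$, and with $W_X$ in place of $W$. The function $W_X$ depends on $x$ only through the factor ${\rm e}^{px}$. If $J=\{j\}$, then $u_X$ is the single soliton (4.1) or (4.2) with $W=W_X$. Otherwise it is, at each time, the profile of a bound state of $|J|$ solitons with equal velocities.

**Theorem 4.1.** *Let $u$ be any solution of order $N$. Then $u(\cdot,t)\in H^n(\mathbb R)$ for all $t$ and all $n\geq 0$, and*
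$$\lim_{\sigma t\to\infty}\Bigl\|u(\cdot,t)-\sum_Xu_X(\cdot,t)\Bigr\|_{H^n(\mathbb R)}=0, \tag{4.8}$$
*where the sum runs over the distinct trajectories. For large $|t|$ and all $x$,*
$$|\partial_x^nu(x,t)|\le\frac{C_n}{1+d},\qquad d=\min_{j,\nu}|x-X_{j\nu}(t)|. \tag{4.9}$$
*In particular, if the $|p_j|$ are distinct, then $u$ resolves into exactly $N$ single solitons.*

### 4.4. Local estimates

Fix $j$ and drop it from $a_j,b_j,c_j,m_j$ and $X_{j\nu}$. Set
$$w=W(p_j),\qquad y=x+ct,\qquad d_j=\min_\nu|x-X_\nu|.$$
Let $(F,G)$ be either $(A,B)$ or $(pB^\#,{\rm i}A^\#)$. Let $F_l,G_l$ be their Taylor coefficients in a local coordinate $\epsilon$ at $p_j$. These coefficients are bounded, by proposition 2.1. Throughout, $|t|$ is large and constants do not depend on $(x,t)$.

We shall use one elementary fact repeatedly. Let $\mathcal E$ be a power series such that $U\mathcal E-V=O(\eta^M)$ has no nonzero solution with $\deg U<\nu$ and $\deg V<\mu$. Suppose that the first $M$ coefficients of $\tilde{\mathcal E}$ are close enough to those of $\mathcal E$. Then $\hat F\tilde{\mathcal E}-\hat G=O(\eta^M)$ implies
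$$\sum_{l<\nu}|\hat F_l|+\sum_{l<\mu}|\hat G_l|\le C\Bigl(\sum_{\nu\le l<M}|\hat F_l|+\sum_{\mu\le l<M}|\hat G_l|\Bigr). \tag{4.10}$$
The reason is that an injective linear map of finite-dimensional spaces stays bounded below under small perturbations. By lemma 4.1, the fact applies to $\mathcal E={\rm e}^\eta$ whenever $\nu+\mu\le M$.

**Lemma 4.2.** *Let $p_j$ be ordinary, $\epsilon=p-p_j$ and $T=-2act/p_j$.*

*(i) Suppose that exactly $\nu$ of the trajectories of $p_j$ lie to the left of $x$. Then $F_l$ for $l<\nu$, and $G_l$ for $l<m-\nu$, are $O(1/(1+d_j))$.*

*(ii) Suppose that $x-X_\nu$ stays bounded, and let $\mu=m-1-\nu$. Then $F_l\to0$ for $l<\nu$, $G_l\to0$ for $l<\mu$, and*
$$G_\mu-(-1)^\nu\frac{\nu!}{\mu!}T^{\mu-\nu}wF_\nu\to0. \tag{4.11}$$

**Proof.** Since $|w|=|W_0(p_j)|{\rm e}^{ay}$, there are positive constants $C_\nu'$ with
$$|w||T|^{m-1-2\nu}=C_\nu'\,{\rm e}^{a(x-X_\nu)}. \tag{4.12}$$
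Also $x-t/p_j^2=T+y$. If $y=O(\ln|t|)$, it follows that $W(p_j+\eta/T)/w\to{\rm e}^\eta$ coefficientwise. In that region (4.10) applies, with $M=m$, to
$$\hat F(\eta)=wF(p_j+\eta/T),\qquad\hat G(\eta)=G(p_j+\eta/T).$$

(i) The first $m$ Taylor coefficients of $(W/w)^{\pm1}$ are $O(|t|^{m-1}(1+d_j)^{m-1})$. For $\nu=0$ we use $G\equiv FW$, and for $\nu=m$ we use $F\equiv G/W$. In both cases (4.12) bounds the required coefficients by $C(1+d_j)^{m-1}{\rm e}^{-ad_j}$.

For $0<\nu<m$, both $y$ and $d_j$ are $O(\ln|t|)$. Apply (4.10) with the indices $(\nu,m-\nu)$. Its right-hand side is $O(|w||T|^{-\nu}+|T|^{\nu-m})$. With (4.12) we obtain
$$|F_l|\le C\left(|t|^{-1}+{\rm e}^{-a(x-X_{\nu-1})}\right)\quad(l<\nu),\qquad|G_l|\le C\left(|t|^{-1}+{\rm e}^{a(x-X_\nu)}\right)\quad(l<m-\nu).$$
This proves (i).

(ii) Multiply $\hat F$ and $\hat G$ by $T^\mu$. Their coefficients become $wT^{\mu-l}F_l$ and $T^{\mu-l}G_l$. By (4.12), $|wT^{\mu-\nu}|$ is bounded above and below. Estimate (4.10), with the indices $(\nu,\mu)$, then shows that all the coefficients of order less than $m$ are bounded. This gives the first two claims.

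The coefficients of $\hat F$ above order $\nu$, and those of $\hat G$ above order $\mu$, are $O(1/T)$. Let $U$ and $V$ be the truncations of $\hat F$ and $\hat G$ at these orders. Then the first $m$ coefficients of $U{\rm e}^\eta-V$ tend to zero. Apply $\partial_\eta^\mu(\partial_\eta-1)^\nu$, which has order $m-1$, at $\eta=0$. The result is $\nu!\,U_\nu-(-1)^\nu\mu!\,V_\mu\to0$, which is (4.11). $\square$

**Lemma 4.3.** *Let $p_j={\rm i}b$ be embedded. Put $p={\rm i}\omega$, $\epsilon=2b(\omega-b)/(\omega+b)$ and $\gamma=W_0'(p_j)/W_0(p_j)$.*

*(i) For $l<m$, both $F_l$ and $G_l$ are $O(1/(1+d_j))$.*

*(ii) Suppose that $x-X_\nu$ stays bounded. Then $F_l,G_l\to0$ for $l<m-1$, and*
$$G_{m-1}-\rho_\nu^\sigma wF_{m-1}\to0,\qquad G_m-\rho_\nu^\sigma w\{F_m+{\rm i}(x-X_\nu+\gamma)F_{m-1}\}\to0. \tag{4.13}$$

**Proof.** Here $|w|=b^{-1/2}$ and $FW-G=O(\epsilon^{2m})$, so we take $M=2m$. The coordinate has been chosen to make $\omega/b^2+1/\omega$ even in $\epsilon$:
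$$\omega=b+\epsilon+\frac{\epsilon^2}{2b}+O(\epsilon^3),\qquad\frac\omega{b^2}+\frac1\omega=\frac2b+\frac{\epsilon^2}{b^3}+O(\epsilon^4).$$
Since $px+t/p={\rm i}\omega y-{\rm i}t(\omega/b^2+1/\omega)$, we have
$$\ln\frac Ww={\rm i}(y+\gamma)\epsilon-{\rm i}\left(\frac t{b^3}-\frac y{2b}\right)\epsilon^2+O(\epsilon^2)+y\,O(\epsilon^3)+t\,O(\epsilon^4). \tag{4.14}$$
We distinguish three regions, using a large constant $R$ and a small constant $\delta$.

*Region 1: $|y|\ge R|t|^{1/2}$.* Put $\epsilon=\eta/({\rm i}y)$. The coefficients of $W/w-{\rm e}^\eta$ are $O(R^{-2}+|y|^{-1})$. For large $R$, estimate (4.10) with the indices $(m,m)$ gives $F_l,G_l=O(|y|^{l-m})$ for $l<m$. Since $d_j=O(|y|)$, this proves (i).

In the other two regions $|y|\le R|t|^{1/2}$. Put $L_0=(|t|/b^3)^{1/2}$ and
$$\epsilon=\frac\eta L,\qquad L=\left|\frac t{b^3}-\frac y{2b}\right|^{1/2}=L_0-\frac{\sigma y}{4bL_0}+O(L_0^{-1}). \tag{4.15}$$
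Then $d_j=O(L)$, and $W/w=E_\sigma+O(1/L)$ coefficientwise, with $\xi=y/L$.

*Region 2: $|y/L-\xi_\nu|\ge\delta$ for all $\nu$.* Here $\xi$ ranges over a compact set on which $Y_m\ne0$. Hence (4.10) holds uniformly with the indices $(m,m)$. It gives $F_l,G_l=O(1/L)$ for $l<m$, which proves (i).

*Region 3: $|y/L-\xi_\nu|\le\delta$.* Let $\lambda=(y+\gamma)/L-\xi_\nu$, so that $|\lambda|\le2\delta$ for large $|t|$. By (4.5b) and (4.15),
$$\lambda L=x-X_\nu+\gamma+\frac{\sigma\xi_\nu}{4b}\left(\frac y{L_0}-\xi_\nu\right)+O(L^{-1}). \tag{4.16}$$
Taking $E_\sigma$ now at $\xi=\xi_\nu$, we obtain from (4.14)
$$W/w=E_\sigma(\eta)\{1+{\rm i}\lambda\eta+O(|\lambda|^2+L^{-2})\}.$$

Regard $\hat F=wL^{m-1}F$ and $\hat G=L^{m-1}G$ as series in $\eta$, and put $S=|F_{m-1}|+|G_{m-1}|$. By lemma 4.1, estimate (4.10) applies with the indices $(m-1,m-1)$ when $\delta$ is small. It shows that the first $2m$ coefficients of $\hat F$ and $\hat G$ are $O(S+1/L)$. In particular, $F_l,G_l=O(1/L)$ for $l<m-1$.

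Let $(U,V)$ be the pair (4.4) for $E_\sigma$, normalized by $U_{m-1}=1$ and $V_{m-1}=\rho_\nu^\sigma$. Modulo $\eta^{2m}$,
$$U\hat G=V\hat F\{1+{\rm i}\lambda\eta+O(|\lambda|^2+L^{-2})\}.$$
The coefficients of $\hat F$ and $\hat G$ above order $m$ are $O(L^{-2})$. We compare the coefficients of $\eta^{2m-2}$, and then those of $\eta^{2m-1}$ multiplied by $L$. This gives
$$G_{m-1}-\rho_\nu^\sigma wF_{m-1}=O(L^{-1}+|\lambda|S), \tag{4.17a}$$
$$G_m-\rho_\nu^\sigma w(F_m+{\rm i}\lambda LF_{m-1})=O(L^{-1}+|\lambda|+|\lambda|^2LS), \tag{4.17b}$$
with constants independent of $\delta$.

For small $\delta$, (4.17a) gives $S\le C(|F_{m-1}|+1/L)$. Then (4.17b) gives $|\lambda|LS\le C(1+|\lambda|^2LS)$, and hence $|\lambda|LS\le 2C$. As $S$ is bounded, (4.16) yields $S=O(1/(1+d_j))$. This completes (i).

If $x-X_\nu$ is bounded, the point eventually lies in region 3, and $\lambda L=x-X_\nu+\gamma+o(1)$ by (4.16). Equations (4.17) then give (4.13). $\square$

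### 4.5. Proof of theorem 4.1

*4.5.1. Decay away from the trajectories.* Apply part (i) of the two lemmas to both pairs $(F,G)$. For an ordinary $p_j$, this bounds the first $m_j-\nu$ Taylor coefficients of $B$ at $p_j$ and the first $\nu$ at $-p_j^*$. For an embedded $p_j$, it bounds the first $m_j$ coefficients at $p_j$. These $N$ numbers are $O(1/(1+d))$, and they determine $B$ by Hermite interpolation. Only finitely many patterns of nodes occur, so $\|B\|\le C/(1+d)$.

The first inequality in (2.10) now gives (4.9). The second, with Gronwall's lemma, gives $\|B\|=O(1/|x|)$ at every fixed $t$. Hence $u(\cdot,t)\in H^n$.

Next consider the polynomials $A_X,B_X$ that define $u_X$, and put $x=X+\theta$. By (4.7), $|W_X(p_j)|$ is a constant multiple of ${\rm e}^{a_j\theta}$. For an ordinary $p_j$ we therefore have
$$B_X(p_j)=O({\rm e}^{a_j\theta}),\qquad B_X(-p_j^*)=O({\rm e}^{-a_j\theta}).$$
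At an embedded $p_j$ we have $W_X'/W_X=\theta+{\rm const}$, while $B_XW_X'/W_X=B_X'-A_X'W_X$ is bounded. Thus $B_X=O(1/(1+|\theta|))$ at $|J|$ distinct nodes. Interpolation and (2.10) give
$$|\partial_x^nu_X|\le\frac{C_n}{1+|x-X|}. \tag{4.18}$$

*4.5.2. The limit along a trajectory.* Fix $X$ and $\theta$, and let $x=X(t)+\theta$. We claim that $u-u_X\to0$. From any sequence of times we can extract a subsequence along which $A$, $B$ and the Taylor coefficients of $W_X$ converge. It suffices to prove the claim along this subsequence. In this step the same letters denote the limits.

For $k\notin J$ we have $d_k\to\infty$, and we use part (i) of the lemmas. For $k\in J$ we use part (ii). Applied to both pairs, their vanishing statements give
$$A=\alpha\tilde A,\qquad B=\alpha^\#\tilde B,\qquad\alpha=\prod_k\left(1-\frac p{p_k}\right)^{n_k^-}\left(1+\frac p{p_k^*}\right)^{n_k^+}.$$
Since $\deg\alpha=N-|J|$, we have $\deg\tilde A\le|J|$, $\deg\tilde B\le|J|-1$ and $\tilde A(0)=1$. Both pairs $(F,G)$ have the form $(\alpha\tilde F,\alpha^\#\tilde G)$, where $(\tilde F,\tilde G)$ is $(\tilde A,\tilde B)$ or $(p\tilde B^\#,{\rm i}\tilde A^\#)$.

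Let $j\in J$ be ordinary. Then
$$\frac\alpha{\alpha^\#}=\phi_j^{\nu-\mu}\Phi_j,\qquad\phi_j'(p_j)=-\frac{p_j^*}{2a_jp_j},\qquad\frac T{\phi_j'(p_j)}=\frac{4a_j^2c_jt}{p_j^*}.$$
The limit of (4.11) is therefore $\tilde G(p_j)=\tilde F(p_j)W_X(p_j)$. For the two pairs, this says that $\tilde AW_X=\tilde B$ at $p_j$ and at $-p_j^*$.

Let $j\in J$ be embedded. Then $\alpha/\alpha^\#=\Phi_j$ and ${\rm i}\epsilon=p-p_j+O((p-p_j)^2)$. The limit of (4.13) says that $\tilde AW_X-\tilde B=O((p-p_j)^2)$.

Thus $(\tilde A,\tilde B)$ solves problem (2.3) for the limiting $W_X$. By the uniqueness and continuity in proposition 2.1, $u_X\to\tilde B(0)=B(0)=\lim u$. This proves the claim.

*4.5.3. Convergence in norm.* Let $\mathcal R=u-\sum_Xu_X$. By (4.9) and (4.18), the integral of $|\mathcal R|^2$ over $\{d>\ell\}$ is $O(1/\ell)$, uniformly for large $|t|$. On each window $|x-X|\le\ell$, the other profiles tend to zero by (4.18), and $u-u_X$ tends to zero pointwise and boundedly. Hence $\|\mathcal R\|_{L^2}\to0$.

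The same two estimates bound $\|\mathcal R\|_{H^{2n}}$. The inequality $\|\mathcal R\|_{H^n}^2\le\|\mathcal R\|_{L^2}\|\mathcal R\|_{H^{2n}}$ now gives (4.8). $\square$

### 4.6. Phase shifts

Suppose that the $c_j$ are distinct. Along a trajectory of $p_j$ we then have $n_k^--n_k^+=\sigma m_k\,{\rm sgn}(c_k-c_j)$ for $k\ne j$. Define
$$\Delta x_j=2\sum_{k\ne j}m_k\,{\rm sgn}(c_j-c_k)\,\Gamma_{jk},\qquad\Gamma_{jk}=\begin{cases}\dfrac1{a_j}\ln\left|\dfrac{p_j+p_k^*}{p_j-p_k}\right|,&a_j>0,\\[3mm]\dfrac{2a_k}{|p_j-p_k|^2},&a_j=0.\end{cases} \tag{4.19}$$
In the first case $a_j\Gamma_{jk}=-\ln|\phi_k(p_j)|$, and in the second $\Gamma_{jk}=-\phi_k'(p_j)/\phi_k(p_j)$.

We insert (4.7) into (4.1) and (4.2). The exponential solitons in (4.8) are centred at
$$x=-c_jt+\frac1{a_j}\left\{(2\nu+1-m_j)\ln\frac{4a_j^2|t|}{|p_j|^3}+\ln\frac{(m_j-1-\nu)!}{\nu!\,|p_j|^{1/2}|W_0(p_j)|}\right\}-\frac\sigma2\Delta x_j. \tag{4.20a}$$
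The algebraic solitons are centred at
$$x=-c_jt+\xi_\nu\left(\frac{|t|}{b_j^3}\right)^{1/2}-\frac{\sigma\xi_\nu^2}{4b_j}-{\rm Re}\,\frac{W_0'(p_j)}{W_0(p_j)}-\frac\sigma2\Delta x_j. \tag{4.20b}$$
Between $t=-\infty$ and $t=+\infty$, the other eigenvalues thus displace each soliton of $p_j$ to the left by $\Delta x_j$. They change the argument of $W_X(p_j)$ by
$$\Delta\chi_j=2\sum_{k\ne j}m_k\,{\rm sgn}(c_j-c_k)\arg\frac{p_k(p_j+p_k^*)}{p_k^*(p_j-p_k)}\pmod{2\pi}. \tag{4.21}$$

For simple ordinary eigenvalues, (4.19) and (4.21) are the formulas (4.27) of [4]. An embedded $p_k$ contributes nothing to either formula. Algebraic solitons therefore leave every soliton of a different velocity unshifted, although they are themselves shifted by exponential solitons.

Two cases with $N=2$ illustrate the result.

* If $p_1$ is embedded and $p_2$ is ordinary, then $|\Delta x_1|=4a_2/|p_1-p_2|^2$ and $\Delta x_2=0$.
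* For a double embedded eigenvalue, $Y_2=\xi^4/12-1$. Hence $\xi_\nu=\pm12^{1/4}$ and $\rho_\nu=1-s_1^2/s_2={\rm e}^{2\pi{\rm i}/3}$. The third term of (4.20b) equals $-\sigma\sqrt3/(2b_1)$ for both solitons.

### 4.7. Remarks

*4.7.1. The massive Thirring model.* In this remark $(x,t)$ are the laboratory coordinates of [13]. The denominator $P_N(x,t)$ of the $N$th rational solution in theorems 1 and 2 of [13] is, up to a constant, a double Wronskian of order $2N$. Its columns are the first $2N$ Taylor coefficients at $\zeta=0$ of
$$\kappa^l\varphi(\zeta){\rm e}^{\Theta}\quad(1\le l\le N),\qquad\kappa^l\psi(\zeta){\rm e}^{-\Theta}\quad(0\le l<N).$$
Here $\kappa=\zeta-1$ and $\Theta=\frac{\rm i}4\{\kappa(t+x)+(t-x)/\kappa\}$, and $\varphi,\psi$ are fixed series with nonzero constant terms. The conjecture concerns the principal part
$$\hat p_N(\upsilon)=\lim_{t\to+\infty}t^{-N^2/2}P_N(\upsilon t^{1/2},t).$$

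Divide all columns by the series $\psi{\rm e}^{-\Theta}$, and pass from powers of $\kappa$ to powers of $\zeta$ by column operations. This shows that $P_N$ is a constant multiple of $|\tilde s_{N+j-k}|_{0\le j,k<N}$, where
$$\sum_n\tilde s_n\zeta^n=\chi(\zeta)\exp\left\{{\rm i}x\zeta-\frac{\rm i}2(t-x)(\zeta^2+\zeta^3+\cdots)\right\}$$
and $\chi$ is a fixed series with $\chi(0)=1$. Put $x=\upsilon t^{1/2}$ and $\zeta=(2/t)^{1/2}\eta$. As $t\to+\infty$, the series tends to $E(\eta)$ with $\xi=\sqrt2\,\upsilon$. Hence $\hat p_N(\upsilon)$ is a nonzero multiple of $Y_N(\sqrt2\,\upsilon)$.

By proposition 4.1, *$\hat p_N$ has exactly $N$ real roots, all simple, for every $N$.* This proves the conjecture and removes the hypothesis of theorem 3 in [13].

*4.7.2. The DNLS equation.* Replace $t/p$ by ${\rm i}p^2t$ in (2.2). For simple ordinary eigenvalues, it is known [4, section 3.6] that $q=u_x$ then solves
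$${\rm i}q_t+q_{xx}+2{\rm i}(|q|^2q)_x=0.$$
The limiting argument of theorem 3.2(i) extends this to all data.

The proofs of (4.8) and (4.9) use the time dependence only through the local expansions of $W$. They apply with the following changes.

* Take $c_j=-2b_j$.
* In lemma 4.2 take $T=2{\rm i}a_jt$. The bracket in (4.7a) becomes $-4{\rm i}a_j^2p_jt/p_j^*$.
* In lemma 4.3 take $\epsilon=\omega-b_j$ and $L=|t|^{1/2}$. Then (4.14) becomes $\ln(W/w)={\rm i}(y+\gamma)\epsilon-{\rm i}t\epsilon^2+O(\epsilon^2)$.
* The trajectory (4.5b) becomes $2b_jt+\xi_\nu|t|^{1/2}$, so that $\lambda L=x-X_\nu+\gamma$ exactly. In (4.7b), replace $t/p_j$ by ${\rm i}p_j^2t$.

Consequently $q-\sum_X\partial_xu_X\to0$ in every $H^n$.

## 5. Concluding remarks

We have determined the limits of the bright $N$-soliton solutions of the FL equation with eigenvalues in a fixed annulus. All of them are regular, and all resolve into explicit solitons and bound states. The phase shift formulas of [4] extend to arbitrary multiplicities and to algebraic solitons. The argument rests on the identity (2.4), which bounds the interpolating polynomials and so replaces the expansion of large determinants by local estimates at each eigenvalue.

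Theorem 4.1 concerns reflectionless solutions with fixed data, and it gives no rate of convergence. It does not address the stability of algebraic solitons under general perturbations. The interaction of embedded eigenvalues with radiation, and the limit $N\to\infty$, remain to be studied.

## References

[1] Fokas A S 1995 On a class of physically important integrable equations *Physica D* **87** 145–150

[2] Lenells J and Fokas A S 2009 On a novel integrable generalization of the nonlinear Schrödinger equation *Nonlinearity* **22** 11–27

[3] Lenells J 2010 Dressing for a novel integrable generalization of the nonlinear Schrödinger equation *J. Nonlinear Sci.* **20** 709–722

[4] Matsuno Y 2012 A direct method of solution for the Fokas–Lenells derivative nonlinear Schrödinger equation: I. Bright soliton solutions, arXiv:1205.3243

[5] Liu S Z, Wang J and Zhang D J 2021 The Fokas–Lenells equations: bilinear approach, arXiv:2104.04938

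[6] Li S, Liu S and Zhang D J 2024 From the self-dual Yang–Mills equation to the Fokas–Lenells equation, arXiv:2411.10807

[7] Müller-Hoissen F and Ye R 2025 Miura transformation in bidifferential calculus and a vectorial Darboux transformation for the Fokas–Lenells equation, arXiv:2504.12822

[8] Guo B, Ling L and Liu Q P 2012 High order solutions and generalized Darboux transformations of derivative Schrödinger equation, arXiv:1205.4369

[9] Cheng Q and Fan E 2020 Long-time asymptotics for the focusing Fokas–Lenells equation in the solitonic region of space-time, arXiv:2010.08714

[10] Olmedilla E 1987 Multiple pole solutions of the non-linear Schrödinger equation *Physica D* **25** 330–346

[11] Schiebold C 2017 Asymptotics for the multiple pole solutions of the nonlinear Schrödinger equation *Nonlinearity* **30** 2930–2981

[12] Han J, He C and Pelinovsky D E 2024 Algebraic solitons in the massive Thirring model *Phys. Rev. E* **110** 034202

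[13] Zhao Z, He C, Feng B and Pelinovsky D E 2026 Rational solutions for algebraic solitons in the massive Thirring model, arXiv:2603.28544

[14] Date E 1979 On a direct method of constructing multi-soliton solutions *Proc. Japan Acad. A* **55** 27–30

[15] Steudel H 2003 The hierarchy of multi-soliton solutions of the derivative nonlinear Schrödinger equation *J. Phys. A: Math. Gen.* **36** 1931–1946

[16] Noumi M and Yamada Y 1999 Symmetries in the fourth Painlevé equation and Okamoto polynomials *Nagoya Math. J.* **153** 53–86
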